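# The exceptional set for thin subgroups of SL(2,ℤ) with parabolics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ ⊂ SL₂(ℤ) be a Zariski dense group with a parabolic element and critical exponent δ, and let f be a nonzero integral linear form. We prove that any N consecutive integers contain O(N^{3/2−δ+ε}) admissible integers outside f(Γ). The best previous bound was O(N^{1−Θ}) for the interval [1,N], with an unspecified Θ > 0 depending on a spectral gap. Our bound also holds for semigroups, where it is sharp at δ = 1. For groups we further prove a power-saving local–global theorem along every polynomial sequence. In particular, these groups have no reciprocity obstructions in the sense of Rickards and Stange.

## 1. Introduction

Throughout, $\Gamma\subset SL_2(\mathbb Z)$ is a Zariski dense subgroup or subsemigroup containing a parabolic element. For a subgroup, Zariski dense means non-elementary. We do not assume finite generation. With $\|\cdot\|$ the operator norm, the critical exponent is
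$$\delta=\limsup_{R\to\infty}\frac{\log\#\{g\in\Gamma:\|g\|\le R\}}{2\log R}.$$
It satisfies $1/2<\delta\le1$ (see §3.1).

Let $f(g)=\operatorname{tr}(gM)$, where $M$ is a nonzero integer matrix. This includes the trace and the forms $\langle \mathbf vg,\mathbf w\rangle$. An integer is *admissible* if it lies in $f(\Gamma)$ modulo every positive integer. Let $\mathcal A$ be the set of admissible integers. We define the exceptional set $E$ in two cases.

- **(G)** $\Gamma$ is a group, and $E=\mathcal A\setminus f(\Gamma)$.
- **(S)** $\Gamma$ is a semigroup on which $f\ge0$, and $E=\{n\in\mathcal A:n>0\}\setminus f(\Gamma)$.

### Previous results

Bourgain and Kontorovich [BK] proved a density-one theorem with a power saving for $\langle \mathbf vg,\mathbf w\rangle$ on finitely generated free groups without parabolics, when $\delta>0.99995$. For finitely generated groups with parabolics and $\delta>593/594$, Zhang [Z] proved $\#(E\cap[-N,N])\ll N^{1-\eta}$ for these forms, with some $\eta>0$.

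The best result I know is due to Kontorovich and Zhang [KZ]. In case (G), they removed the condition on $\delta$ and allowed every linear form, obtaining
$$\#(E\cap[1,N])\ll N^{1-\Theta}\quad\text{for some }\Theta>0.$$
Their exponent is not specified, and it depends on the spectral gap of $\Gamma$.

For semigroups, Rickards and Stange [RS] found *reciprocity obstructions*: $f(\Gamma)$ can miss every square although no congruence forces it to. They also discuss the problem of finding groups with this behaviour.

### New results

**Theorem 1.** *In case (G) or (S), for every $\varepsilon>0$ and every set $\mathcal I$ of $N$ consecutive integers,*
$$\#(E\cap\mathcal I)\ll_{\Gamma,f,\varepsilon}N^{3/2-\delta+\varepsilon}.$$

The saving $\delta-\frac12$ is explicit and independent of the spectral gap, and the bound is uniform in the position of $\mathcal I$. In Zhang's range $\delta>593/594$, his error term $O(N^{1-\eta})$ becomes $O(N^{0.5017})$. There is a semigroup with $\delta=1$ for which the exponent $1/2$ is attained (§4).

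No bound of size $N^{1/2}$ or more can detect whether squares, or sparser sequences, are represented. For groups we treat these too.

**Theorem 2.** *For each $\nu\ge1$ there is $\sigma_\nu>0$, depending only on $\nu$, with the following property. In case (G), for every $P\in\mathbb Z[X]$ of degree $\nu$ and every set $\mathcal I$ of $N$ consecutive integers,*
$$\#\{n\in\mathcal I:P(n)\in E\}\ll_{\Gamma,f,P}N^{1-\sigma_\nu(2\delta-1)}.$$

Thus almost all admissible squares, cubes, and so on are represented. Hence a Zariski dense group with a parabolic has no reciprocity obstruction in the sense of [RS]. By their examples, Theorem 2 is false for semigroups.

I do not prove that $E$ is finite, and I do not claim that the exponent in Theorem 1 is optimal for groups or for $\delta<1$. The implied constants are not claimed to be effective.

### Method and credits

As in [Z], the parabolic makes $f(\Gamma)$ contain many arithmetic progressions. We replace the circle method by a sieve with these progressions, in the spirit of Vaughan's work on the Erdős–Straus equation [V]. We use moduli of size at most about $N^{\varepsilon}$ and take high moments of Ramanujan sums, as in [MV]. Expansion is used only to make the moduli almost prime, through the affine sieve [BGS]. This is why the spectral gap does not enter the exponent.

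Lemma 4 adapts a construction of Bishop and Jones [BJ]. The use of a second parabolic variable in §5 follows [KZ].

## 2. Covering by random residue classes

**Proposition 3.** *Let $0<\alpha,\eta\le1$, $B\ge1$ and $1\le Q\le\sqrt N/2$. Let $(q,b)$ be a random pair of integers taking finitely many values. Suppose that $q$ is always a squarefree integer in $[1,Q]$ with no prime factor below $N^\eta$, and that*
$$\mathbb P\big(e\mid q,\ b\equiv r \bmod e\big)\le Be^{-1-\alpha}\qquad\text{for all }e\ge1,\ r\in\mathbb Z.\tag{1}$$
*Then, in any set $\mathcal I$ of $N$ consecutive integers, the number of integers lying in none of the classes $b\bmod q$ is*
$$\ll_\eta (B\log N)^{1/\eta}\,Q\,N^{1-\alpha/2}.$$

*Proof.* Write $\langle F\rangle$ for the mean of a periodic function on $\mathbb Z$, and $\omega(d)$ for the number of prime factors of $d$. For squarefree $d$, the Ramanujan sum is
$$\rho_d(x)=\prod_{p\mid d}(p\,1_{p\mid x}-1).$$
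It satisfies
$$\langle\rho_p\rangle=0,\qquad \langle|\rho_d|\rangle\le2^{\omega(d)},\qquad q\,1_{q\mid x}=\sum_{d\mid q}\rho_d(x).$$
Therefore
$$\mathbb E\big[q\,1_{n\equiv b\bmod q}\big]=1+\sum_D F_D(n),\qquad F_D(n)=\mathbb E\sum_{\substack{d\mid q\\ D/2<d\le D}}\rho_d(n-b),$$
where $D$ runs over the powers of two with $N^\eta\le D<2Q$. If $n$ lies in none of the classes, the left side vanishes. Then $|F_D(n)|\ge1/\log_2N$ for some $D$.

Fix $D$, and let $k$ be the largest integer with $D^{2k}\le N$. Then $2\le2k\le1/\eta$. We claim that
$$\langle F_D^{2k}\rangle\ll_\eta B^{2k}D^{-\alpha k}.\tag{2}$$

Take independent copies $(q_i,b_i)$ of $(q,b)$. Then
$$\langle F_D^{2k}\rangle=\mathbb E\sum_{d_1,\dots,d_{2k}}\Big\langle\prod_{i=1}^{2k}\rho_{d_i}(\cdot-b_i)\Big\rangle,$$
where, here and below, $d_i\mid q_i$ and $D/2<d_i\le D$. Put $L_0=1$, $L_i=\operatorname{lcm}(d_1,\dots,d_i)$ and $e_i=\gcd(d_i,L_{i-1})$. Each $q_i$ and each $L_i$ is at most $N$, so it has at most $1/\eta$ prime factors.

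If some prime divides exactly one $d_i$, the mean vanishes by the Chinese remainder theorem. Otherwise $L_{2k}^2\mid\prod d_i$, and so
$$\prod e_i=\frac{\prod d_i}{L_{2k}}\ge\Big(\prod d_i\Big)^{1/2}\ge(D/2)^k.$$
It follows that $\langle F_D^{2k}\rangle\le(D/2)^{-\alpha k}S_{2k}$, where $S_0=1$ and
$$S_j=\mathbb E\sum_{d_1,\dots,d_j}\Big\langle\prod_{i=1}^{j}e_i^\alpha\,|\rho_{d_i}(\cdot-b_i)|\Big\rangle.$$

To prove (2) it suffices to show $S_j\ll_\eta BS_{j-1}$. Fix $q_i,b_i,d_i$ for $i<j$. Let $G\ge0$ be the product of the first $j-1$ factors. It has period $L=L_{j-1}$.

Write $d_j=ed'$ with $e=e_j\mid L$ and $(d',L)=1$. By the Chinese remainder theorem, the mean of $|\rho_{d'}(\cdot-b_j)|$ factors out, and it is $O_\eta(1)$. Given $q_j$, there are $O_\eta(1)$ choices of $d'$. So summing over $d_j$ and averaging over $(q_j,b_j)$ gives
$$\ll_\eta\sum_{e\mid L}e^\alpha\Big\langle G\cdot\mathbb E\big[1_{e\mid q}\,|\rho_e(\cdot-b)|\big]\Big\rangle.\tag{3}$$
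By (1), for every $n$,
$$\mathbb E\big[1_{e\mid q}\,|\rho_e(n-b)|\big]\le Be^{-1-\alpha}\sum_{r\bmod e}|\rho_e(n-r)|\le2^{\omega(e)}Be^{-\alpha}.$$
Since $L$ has $O_\eta(1)$ divisors, (3) is $O_\eta(B\langle G\rangle)$. Thus $S_j\ll_\eta BS_{j-1}$, which proves (2).

Now write $F_D(n)^k=\sum_\xi\beta_\xi\exp(2\pi i\xi n)$. The frequencies $\xi\in\mathbb Q/\mathbb Z$ have denominators at most $D^k\le\sqrt N$, so they are $1/N$-separated. The dual large sieve inequality [IK, Chapter 7] and Parseval's identity give
$$\sum_{n\in\mathcal I}F_D(n)^{2k}\le2N\sum_\xi|\beta_\xi|^2=2N\langle F_D^{2k}\rangle.$$
Since $D^{k+1}>\sqrt N$, we have $D^{-\alpha k}\le2QN^{-\alpha/2}$. By (2) and Markov's inequality,
$$\#\{n\in\mathcal I:|F_D(n)|\ge1/\log_2N\}\ll_\eta(B\log N)^{1/\eta}\,D^\alpha N^{1-\alpha/2},$$
where we used the sharper form $D^{-\alpha k}\le D^\alpha N^{-\alpha/2}$. Finally, $\sum_DD^\alpha\le\sum_DD\le4Q$. ∎

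## 3. A random element of Γ

### 3.1. Normalisation

After squaring the parabolic and conjugating in $SL_2(\mathbb Z)$, we may assume that
$$u=\begin{pmatrix}1&J\\0&1\end{pmatrix}\in\Gamma,\qquad J\ne0.$$

Beardon's bound $\delta>1/2$ holds for semigroups as well as groups. Take $\gamma\in\Gamma$ with $\gamma\infty\ne\infty$, and an arc $\mathcal C$ around $\infty$ with $\gamma\mathcal C$ bounded. For a large integer $A$, the arcs $u^{Ax}\gamma\mathcal C$ with $x\ge1$ are disjoint and lie in $\mathcal C$. So the elements $u^{Ax}\gamma$ generate a free semigroup. Their norms are $O(x)$, so $\sum_x\|u^{Ax}\gamma\|^{-2s}>1$ for some $s>1/2$. Then $\sum_{g\in\Gamma}\|g\|^{-2s}$ diverges, and $\delta\ge s$.

By Zariski density there is $\gamma_*\in\Gamma$ such that $M\gamma_*$ has nonzero first column. Replace $f(g)$ by $f(\gamma_*g)=\operatorname{tr}(gM\gamma_*)$. The image of $\Gamma$ modulo any integer is a group, so $\mathcal A$ is unchanged, and $E$ can only grow.

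We may therefore assume that the first column of $M$ is $\kappa w$, with $\kappa\ge1$ and $w\in\mathbb Z^2$ primitive. Define $a(g),c(g)$ by $gw=(a(g),c(g))^{\mathsf T}$. Then
$$gM=\begin{pmatrix}\kappa a(g)&*\\ \kappa c(g)&f(g)-\kappa a(g)\end{pmatrix}.$$
Multiplying by $u^x$, and taking the determinant, gives respectively
$$f(u^xg)=f(g)+J\kappa\,c(g)\,x,\tag{4}$$
$$(\kappa a(g))^2-f(g)\,\kappa a(g)+\det M\equiv0\pmod{c(g)}.\tag{5}$$

Fix $s$ with $1/2<s<\delta$. Implied constants may now depend on $\Gamma$, $f$ and $s$.

### 3.2. A large free semigroup

**Lemma 4.** *There are $H>1$, $h\in\Gamma$ and a finite set $\Sigma\subset\Gamma$ such that:*

1. *$\|g\|\le H$ for all $g\in\Sigma$, and $|\Sigma|\ge2H^{2s}$;*
2. *for each $j$, the $|\Sigma|^j$ vectors $g_1\cdots g_jhw$ with $g_i\in\Sigma$ are pairwise non-parallel.*

*Proof.* Fix $s'\in(s,\delta)$. There are arbitrarily large $R$ for which $\mathcal B_R=\{g\in\Gamma:R<\|g\|\le2R\}$ has at least $R^{2s'}$ elements. Along a subsequence of such $R$, the distribution of $g/\|g\|$, for $g$ uniform in $\mathcal B_R$, converges weakly. Let $\Pi$ be a point in the support of the limit. It has norm one and determinant zero. For each neighbourhood $U$ of $\Pi$ and each large $R$ in the subsequence, there are $\gg_UR^{2s'}$ elements $g\in\mathcal B_R$ with $g/\|g\|\in U$.

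By Zariski density, choose $h,h'\in\Gamma$ with $\Pi hw\ne0$ and $\operatorname{tr}(h'\Pi)\ne0$. The image and kernel of $h'\Pi$ are then distinct lines. Choose a closed arc $\mathcal C\subset\mathbb P^1(\mathbb R)$ that avoids the kernel and has the image and $[hw]$ in its interior. Put
$$\Sigma'=\{h'g:g\in\mathcal B_R,\ g/\|g\|\in U\}.$$
If $U$ is fixed small enough, every $g\in\Sigma'$ satisfies $g\mathcal C\subset\mathcal C$, and $|gx|\asymp R|x|$ whenever $[x]\in\mathcal C$.

Give $\mathbb P^1(\mathbb R)$ the metric $|\det(x,y)|/(|x||y|)$. Each arc $g\mathcal C$ with $g\in\Sigma'$ has diameter $O(R^{-2})$. Fix independent primitive integer vectors $x_1,x_2$ whose lines lie in $\mathcal C$. An element $g\in\Sigma'$ is determined by the primitive vectors $gx_1,gx_2$. These have length $O(R)$, and their lines lie in $g\mathcal C$. Distinct lines spanned by integer vectors of length $O(R)$ are $\gg R^{-2}$ apart. Hence each arc $g\mathcal C$ meets $g'\mathcal C$ for only $O(1)$ elements $g'\in\Sigma'$.

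A greedy choice now gives $\Sigma\subset\Sigma'$ with $|\Sigma|\gg R^{2s'}$ and with the arcs $g\mathcal C$ pairwise disjoint. Disjointness implies (2) of the lemma. Part (1) holds with $H=2\|h'\|R$ once $R$ is large. ∎

Let $\Lambda$ be the group generated by $\Sigma$, and $\Lambda_d$ its image modulo $d$. Since $\Lambda$ has exponential growth, it is not virtually cyclic, so it is Zariski dense. We use two theorems about such groups.

- **Strong approximation** [W]. The closure of $\Lambda$ in $SL_2(\widehat{\mathbb Z})$ is open.
- **Expansion** [BV, Theorem 1]. The Cayley graphs of the $\Lambda_d$ with respect to $\Sigma\cup\Sigma^{-1}$ form a family of expanders. Equivalently, $\sum_{g\in\Sigma}\|g\phi-\phi\|_2^2\gg\|\phi\|_2^2$, uniformly for $d\ge1$ and functions $\phi$ of mean zero on $\Lambda_d$.

Fix a positive multiple $Z$ of $2J\kappa$ such that the closure of $\Lambda$ contains the kernel of reduction modulo $Z$.

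### 3.3. The primes dividing Z

For $\gamma_0\in\Gamma$ with $c(\gamma_0)\ne0$, put
$$c_0=\prod_{p\mid Z}p^{v_p(c(\gamma_0))},\qquad Y=Zc_0.$$

**Lemma 5.** *Finitely many of the classes $f(\gamma_0)\bmod Y$ cover $\mathcal A$.*

*Proof.* Let $\mathcal O=\prod_{p\mid Z}\mathbb Z_p$, and let $\overline\Gamma$ be the closure of $\Gamma$ in $SL_2(\mathcal O)$. A closed subsemigroup of a compact group is a group. So $\overline\Gamma$ contains $\Lambda$ and is open. The set $f(\overline\Gamma)$ is compact and contains $\mathcal A$.

We claim that each $t\in f(\overline\Gamma)$ equals $f(g)$ for some $g=(g_p)\in\overline\Gamma$ with every $c(g_p)\ne0$. Start with any preimage, and suppose $c(g_p)=0$. Then
$$g_pM=\begin{pmatrix}x&y\\0&z\end{pmatrix},\qquad x=\kappa a(g_p)\ne0.$$
Multiplying $g_p$ on the left by $\begin{pmatrix}\lambda&0\\ \tau&\lambda^{-1}\end{pmatrix}$ changes $c$ to $\tau a(g_p)$, and $f$ to $\lambda x+\tau y+z/\lambda$.

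If $y=0$, take $\lambda=1$ and a small $\tau\ne0$. If $y\ne0$, take $\lambda\ne1$ close to $1$ and $\tau=(1-\lambda)(x-z/\lambda)/y$, which is small and nonzero. In both cases $f$ is unchanged, $c$ becomes nonzero, and we stay in the open set $\overline\Gamma$. This proves the claim.

Given such a $g$, take $\gamma_0\in\Gamma$ close to it. Then $v_p(c(\gamma_0))=v_p(c(g_p))$ for each $p\mid Z$, and $t\in f(\gamma_0)+Y\mathcal O$. These open sets therefore cover $f(\overline\Gamma)$, and compactness finishes the proof. ∎

From now on, fix one such $\gamma_0$, with its $c_0$ and $Y$. It suffices to treat exceptions congruent to $f(\gamma_0)$ modulo $Y$.

If $g\in\Gamma$ and $g\equiv\gamma_0\pmod Y$, then
$$q(g):=|c(g)|/c_0$$
is a positive integer coprime to $Z$, and $J\kappa c(g)$ divides $Yq(g)$. So (4) gives
$$n\equiv f(\gamma_0)\bmod Y\ \text{ and }\ n\equiv f(g)\bmod q(g)\quad\Longrightarrow\quad n=f(u^xg)\text{ for some }x\in\mathbb Z.\tag{6}$$

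### 3.4. The random walk

Choose $\gamma'\in\Gamma$ with $\gamma'h\equiv\gamma_0\pmod Y$. Let $m$ be large and $T=H^m$. Let $g_1,\dots,g_m$ be independent, each with the uniform law $\mu$ on $\Sigma\cup\{I\}$. Put
$$W=g_1\cdots g_m,\qquad g=\gamma'Wh\in\Gamma.$$
There is a constant $C_0$ such that always $|gw|\le C_0T$ and $|f(g)|\le C_0T$. All implied constants below are independent of $m$.

**Lemma 6.** *Uniformly for $1\le e\le C_0T$ and $y\in\mathbb Z^2$,*
$$\mathbb P(gw\equiv y\bmod e)\ll e^{-2s},\tag{7}$$
$$\mathbb P(e\mid c(g))\ll e^{-s}.\tag{8}$$

*Proof.* We may assume that $e$ is large. For $0\le j\le m$, let $z_j=g_{m-j+1}\cdots g_mhw$, so that $|z_j|\le H^j|hw|$. Fix a line. For each of the $2^j$ possible sets of positions of the factors $I$, Lemma 4 leaves at most one choice of the other factors that puts $z_j$ on this line. So $z_j$ lies on the line with probability at most $2^j|\Sigma|^{-j}\le H^{-2sj}$.

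For a given $j$, condition on $V=\gamma'g_1\cdots g_{m-j}\in SL_2(\mathbb Z)$. It is independent of $z_j$, and $gw=Vz_j$.

For (7), take the largest $j\le m$ with $2H^j|hw|<e$. Then $H^j\gg e$. The congruence determines $z_j$ modulo $e$, and hence determines $z_j$. Its probability is at most $H^{-2sj}\ll e^{-2s}$.

For (8), take the largest $j\le m$ with $H^{2j}|hw|^2<e$. Then $H^{2j}\gg e$. If two values $z,z'$ of $z_j$ both give $e\mid c(g)$, then $e$ divides $\det(Vz,Vz')=\det(z,z')$. This determinant has absolute value less than $e$, so $z$ and $z'$ are parallel. The probability is at most $H^{-2sj}\ll e^{-s}$. ∎

**Lemma 7.** *There is $\eta_0>0$ such that, for large $m$, the following event $\Omega$ has probability $\gg1/\log T$: we have $W\equiv I\pmod Y$, and $q(g)$ is squarefree, exceeds $1$, and has no prime factor below $T^{\eta_0}$.*

Note that $W\equiv I$ implies $g\equiv\gamma_0\pmod Y$, so $q(g)$ is defined.

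*Proof.* For $\phi$ of mean zero on $\Lambda_d$,
$$\|\mu*\phi\|_2^2=\|\phi\|_2^2-\tfrac12\sum_{x,x'}\mu(x)\mu(x')\|x\phi-x'\phi\|_2^2.$$
Keep only the terms with $x'=I$ and apply expansion. This shows that convolution by $\mu$ contracts such $\phi$ by a fixed factor less than one. Hence there is $\theta>0$ such that
$$\big|\mathbb P(W\equiv x\bmod d)-|\Lambda_d|^{-1}\big|\le T^{-\theta}\qquad(d\ge1,\ x\in\Lambda_d).\tag{9}$$

Let $d$ be squarefree and coprime to $Z$. By the choice of $Z$, we have $\Lambda_{Yd}=\Lambda_Y\times SL_2(\mathbb Z/d\mathbb Z)$. Since $SL_2(\mathbb F_p)$ is transitive on nonzero vectors, (9) gives
$$\mathbb P\big(W\equiv I\bmod Y,\ d\mid q(g)\big)=\frac1{|\Lambda_Y|}\prod_{p\mid d}\frac1{p+1}+r_d,\qquad r_d\ll d^3T^{-\theta}.$$
Apply the fundamental lemma of the sieve in dimension one [IK, Chapter 6]. For an absolute constant $A$, the probability that $W\equiv I\pmod Y$ and $q(g)$ has no prime factor below $z$ is at least
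$$\frac1{2|\Lambda_Y|}\prod_{p<z,\ p\nmid Z}\Big(1-\frac1{p+1}\Big)-\sum_{d\le z^A}|r_d|.$$
Take $z=T^{\eta_0}$ with $\eta_0=\theta/(5A)$. The first term is $\gg1/\log T$, and the sum is $O(T^{-\theta/5})$.

It remains to discard two events. By (8), the probability that $p^2\mid q(g)$ for some $p\ge T^{\eta_0}$ is
$$\ll\sum_{p\ge T^{\eta_0}}p^{-2s}\ll T^{-\eta_0(2s-1)}.$$
If $q(g)=1$, then $c(g)=\pm c_0$. Applying (9) modulo a prime $p\asymp T^{\theta/4}$ shows that this has probability $O(p^{-1}+p^3T^{-\theta})=O(T^{-\theta/4})$. Both probabilities are $o(1/\log T)$. ∎

Write $\mathbb P^*$ for probability conditioned on $\Omega$. Then $\mathbb P^*(\cdot)\ll(\log T)\,\mathbb P(\cdot)$.

## 4. Proof of Theorem 1

Let $0<\varepsilon<1/4$ and let $N$ be large. Choose $m$ with $N^\varepsilon\le T<HN^\varepsilon$. We apply Proposition 3 to $(q,b)=(q(g),f(g))$ under $\mathbb P^*$.

To check (1), we may assume that $e$ divides some value of $q(g)$ on $\Omega$. Then $e\le C_0T$ is squarefree, is coprime to $\kappa$, and has $O(1)$ prime factors.

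Suppose $e\mid q(g)$ and $f(g)\equiv r\pmod e$. By (5), $\kappa a(g)$ is a root of $X^2-rX+\det M$ modulo $e$. There are at most $2^{\omega(e)}=O(1)$ such roots. Also $c(g)\equiv0\pmod e$. So $gw$ lies in one of $O(1)$ classes modulo $e$, and (7) gives
$$\mathbb P^*\big(e\mid q(g),\ f(g)\equiv r\bmod e\big)\ll(\log T)\,e^{-2s}.$$

Thus Proposition 3 applies with
$$\alpha=2s-1,\qquad\eta=\varepsilon\eta_0,\qquad B\asymp\log T,\qquad Q=C_0T.$$
By (6), all but $O(N^{3/2-s+2\varepsilon})$ of the integers $n\in\mathcal I$ with $n\equiv f(\gamma_0)\pmod Y$ have the form $f(u^xg)$, with $x\in\mathbb Z$ and $g$ a value of our random element.

In case (G), these integers lie in $f(\Gamma)$. In case (S), the condition $f\ge0$ and (4) force $J\kappa c(g)>0$. So $x\ge0$, and hence $n\in f(\Gamma)$, as soon as $n\ge C_0T$. This excludes only $O(N^\varepsilon)$ further positive integers.

Sum over the finitely many classes of Lemma 5. Since $s<\delta$ and $\varepsilon>0$ were arbitrary, Theorem 1 follows. ∎

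The proof shows that every subprogression of a class in Lemma 5 meets $f(\Gamma)$. So $\mathcal A$ is exactly the union of these finitely many classes.

**Sharpness at δ = 1.** Rickards and Stange [RS, §2] show that
$$\Psi=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_1(4):\ a,b,c,d\ge0,\ \Big(\frac ab\Big)=1\right\}$$
is a semigroup. They also show that, for $f=2a+3b$, every integer is admissible but no square lies in $f(\Psi)$. The semigroup contains $\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\4&1\end{pmatrix}$, so it falls under case (S).

For each odd prime $b\le R$, there are $(b-1)/2$ quadratic residues $a$ modulo $b$ with $0<a<4b$ and $a\equiv1\pmod4$. Each pair $(a,b)$ extends to an element of $\Psi$ with $0\le c<4a$, which has norm $O(R)$. This gives $\gg R^2/\log R$ elements, so $\delta(\Psi)=1$. Since $\#(E\cap[1,N])\ge\lfloor\sqrt N\rfloor$, the exponent $3/2-\delta$ cannot be lowered for $\Psi$.

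## 5. Polynomial sequences

We will produce many elements $g$ for which $q(g)$ is a prime $\ell$ and $P(X)\equiv f(g)\pmod\ell$ is soluble. In a group, $c(g)$ may have either sign. This lets us choose $\ell$ from either of two opposite residue classes, and the next two lemmas show that one of them works.

### 5.1. Two lemmas on number fields

Call a number field *good* if $\mathbb Q$ is its only totally real subfield that is abelian over $\mathbb Q$.

We use Hilbert's irreducibility theorem in the following form [Se, Chapter 3]. For an irreducible polynomial over $\mathbb Q(\tau)$, specialising $\tau$ to a rational number outside a thin set preserves the Galois group and its action on the roots. A thin subset of $\mathbb Q$ contains $O(x^{1/2}\log x)$ integers of absolute value at most $x$.

**Lemma 8.** *There are a thin set $\mathcal T\subset\mathbb Q$ and a choice of sign such that, for every $t\in\mathbb Q\setminus\mathcal T$ of that sign with $|t|$ large,*
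$$K_t=\mathbb Q[X]\big/\big(P(X)-t-(\det M)/t\big)$$
*is a good field of degree $\nu$.*

*Proof.* Let $F=\mathbb Q(\tau)$, and let $\xi$ be a root of $P(X)-\tau-(\det M)/\tau$. Above the place $\tau=\infty$, where $\tau$ has valuation $-1$, the root $\xi$ has valuation $-1/\nu$. So $F(\xi)/F$ has degree $\nu$ and is totally ramified there.

Let $F'/F$ be its maximal abelian subextension. It is totally and tamely ramified at a place with residue field $\mathbb Q$. Its Galois group therefore embeds in $\mathbb Q^\times$, so $[F':F]\le2$. If the degree is two, then $F'=F(\sqrt{S(\tau)})$ for a polynomial $S$, which has odd degree because $\infty$ ramifies. In that case, choose the sign so that $S(t)<0$ for large $|t|$ of that sign.

The maximal abelian subextension corresponds to the subgroup generated by the commutators and the stabiliser of a root. So, outside a thin set, $K_t$ is a field whose maximal abelian subfield has degree $[F':F]$. In the quadratic case $K_t$ contains $\sqrt{S(t)}$ for all but finitely many $t$. Hence its maximal abelian subfield is $\mathbb Q$ or imaginary quadratic. ∎

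**Lemma 9.** *There is $C_\nu\ge1$ with the following property. Let $K$ be a good field of degree $\nu$ and discriminant $D_K$. Let $k\ge3$, $(r,k)=1$ and $x\ge(|D_K|k)^{C_\nu}$. Then $K$ has $\gg_{\nu,\varepsilon}x^{1-\varepsilon}/k$ prime ideals whose norm is at most $x$ and is congruent to $r$ or $-r$ modulo $k$.*

*Proof.* Identify $U=\operatorname{Gal}(K(\zeta_k)/K)$ with a subgroup of $(\mathbb Z/k\mathbb Z)^\times$. The Frobenius of a prime ideal not dividing $k$ is its norm modulo $k$. The subfield of $\mathbb Q(\zeta_k)$ fixed by $U$ and $-1$ is a real abelian subfield of $K$, so it is $\mathbb Q$. Hence one of $\pm r$ lies in $U$.

We apply the Chebotarev theorem of Thorner and Zaman [TZ, Theorem 1.4] to this abelian extension. Its characters have conductors of norm at most $k^\nu$. Put $\mathcal D=|D_K|k^\nu\nu^\nu$. For $x\ge\mathcal D^{A_1}$, the theorem says that the number of prime ideals of norm at most $x$ with a given Frobenius is
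$$\frac{\operatorname{Li}(x)-\theta_1\operatorname{Li}(x^{\beta_1})}{|U|}\left(1+O\left(\exp\Big(-\frac{A_2\log x}{\log\mathcal D}\Big)+\exp\Big(-\sqrt{A_2\log x/\nu}\Big)\right)\right).$$
Here $A_1,A_2>0$ and the implied constant are absolute, and $\theta_1\in\{0,\pm1\}$. If $\theta_1\ne0$, then $\beta_1<1$ is a real zero of the $L$-function of a real character of $U$. For $C_\nu$ large, the last factor is at least $1/2$.

Such a $\beta_1$ is a zero of the Dedekind zeta function of a field $K'$ of degree at most $2\nu$, with $|D_{K'}|\le D_K^2k^\nu\le x$. By Stark [St, Lemma 8], either $1-\beta_1\gg_\nu1/\log x$, or $\beta_1$ is a zero of the zeta function of a quadratic subfield of $K'$. With Siegel's theorem, both cases give $1-\beta_1\gg_{\nu,\varepsilon}x^{-\varepsilon/2}$. Therefore
$$\operatorname{Li}(x)-\operatorname{Li}(x^{\beta_1})\ge\frac{x-x^{\beta_1}}{\log x}\gg_{\nu,\varepsilon}x^{1-\varepsilon}.$$
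The $O_\nu(\log k)$ prime ideals dividing $k$ are negligible when $x$ is large, which is the only case we use. ∎

### 5.2. Proof of Theorem 2

Choose $s$ with $2s-1=\frac23(2\delta-1)$, and keep the notation of §3. By Lemma 5, it suffices to count those $n$ with $P(n)\equiv f(\gamma_0)\pmod Y$. Put
$$C=4\nu C_\nu,\qquad\alpha=\frac{2\delta-1}{2C}.$$
Let $\varepsilon>0$ be small in terms of $\nu$ and $\delta$, let $N$ be large, and take $N^\varepsilon\le T<HN^\varepsilon$.

Finite-index subgroups of $\Gamma$ are Zariski dense, so we can fix
$$\gamma_1=\begin{pmatrix}a_1&b_1\\c_1&d_1\end{pmatrix}\in\Gamma,\qquad\gamma_1\equiv I\pmod Y,\qquad c_1\ne0.$$

**Step 1: many elements with good fields.** The integers $c$ for which $\kappa c/c_1$ or $-\kappa c/c_1$ lies in $\mathcal T$ form a thin set. On $\Omega$ we have $T^{\eta_0}\le|c(g)|\le C_0T$, and (8) gives $\mathbb P^*(c(g)=c)\ll|c|^{-s}\log T$. Summing dyadically, $c(g)$ lies in this thin set with $\mathbb P^*$-probability
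$$\ll T^{-\eta_0(s-1/2)}\log^2T=o(1).$$

Discard these outcomes. By pigeonholing, there are a sign and a number $R$ with $T^{\eta_0}\le R\le C_0T$ such that the remaining outcomes with $R\le q(g)<2R$ and $c(g)$ of that sign have $\mathbb P^*$-probability $\gg1/\log T$. By (7), in this range each value of the pair
$$\big(c(g),\ a(g)\bmod q(g)\big)\tag{10}$$
has $\mathbb P^*$-probability $O(R^{-2s}\log T)$. So we can select a set $\mathcal G$ of $\gg R^{2s}/\log^2T$ of these elements $g$ with distinct pairs (10).

Put $t_g=-\kappa c(g)/c_1$. Replacing $\gamma_1$ by its inverse changes the sign of $c_1$. We may thus assume that every $t_g$ with $g\in\mathcal G$ has the sign required in Lemma 8. Then every $K_{t_g}$ is good.

**Step 2: prime moduli.** For $g\in\mathcal G$ and $y\in\mathbb Z$, put $g^{(y)}=\gamma_1u^{Yy}g$. This element of $\Gamma$ is congruent to $\gamma_0$ modulo $Y$. Direct computation gives
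$$c(g^{(y)})=c_1a(g)+d_1c(g)+JYc_1c(g)\,y,\tag{11}$$
$$c_1a(g^{(y)})-a_1c(g^{(y)})=-c(g).\tag{12}$$
As $y$ runs over $\mathbb Z$, the integer $c(g^{(y)})/c_0$ runs over an entire class $r_g$ modulo $k_g=|JZc_1c(g)|\asymp R$.

This class is reduced. Its members are coprime to $Z$. A prime $p\nmid Z$ dividing $k_g$ divides exactly one of $c_1$ and $c(g)$, because the prime factors of $q(g)$ exceed $|c_1|$. Since $(c_1,d_1)=(a(g),c(g))=1$, it then divides exactly one of $c_1a(g)$ and $d_1c(g)$. So it does not divide (11).

The field $K_{t_g}$ is defined by an integer polynomial of degree $\nu$ with coefficients $O(R^2)$. Its discriminant is therefore $O(R^{4\nu-4})$, and $|D_{K_{t_g}}|k_g\le R^{4\nu}$. So Lemma 9 applies with $x=Q:=R^C$.

Only $O_\nu(Q^{1/2})$ prime ideals lie over rational primes up to $Q^{1/2}$. These include all prime ideals of norm at most $Q$ and degree greater than one. Also $R\le Q^{1/4}$. Hence there are $\gg Q^{1-\varepsilon}/R$ rational primes $\ell$ such that
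$$Q^{1/2}<\ell\le Q,\qquad\ell\equiv\pm r_g\pmod{k_g},$$
and $K_{t_g}$ has a prime ideal of norm $\ell$.

Each such $\ell$ equals $q(g^{(y)})$ for some $y\in\mathbb Z$. Here we use that $y$ may have either sign. Since $\ell>R^2$, it divides neither $\kappa c_1c(g)$ nor the leading coefficient of $P$. Reducing the class of $X$ in $K_{t_g}$ modulo the prime ideal gives an integer $b$ with
$$P(b)\equiv t_g+(\det M)/t_g\pmod\ell.$$
By (12), $\kappa a(g^{(y)})\equiv t_g\not\equiv0\pmod\ell$. Then (5) gives $f(g^{(y)})\equiv P(b)\pmod\ell$. By (6),
$$n\equiv b\bmod\ell\ \text{ and }\ P(n)\equiv f(\gamma_0)\bmod Y\quad\Longrightarrow\quad P(n)\in f(\Gamma).\tag{13}$$

**Step 3: counting the classes.** A given pair $(\ell,b\bmod\ell)$ arises from at most four elements $g\in\mathcal G$. Indeed, it leaves at most two values of $t_g$ modulo $\ell$. Each of these determines $c(g)$, since $|c(g)|<\ell/2$. Then (11) gives $c_1a(g)\equiv\pm c_0\ell\pmod{q(g)}$, which leaves at most two values of $a(g)$ modulo $q(g)$.

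The number of distinct pairs is therefore
$$\gg\frac{R^{2s-1}Q^{1-\varepsilon}}{\log^2T}=\frac{Q^{1+4\alpha/3-\varepsilon}}{\log^2T}.$$
For small $\varepsilon$ and large $N$, it is at least $Q^{1+\alpha}$.

Choose one of these pairs uniformly at random. Its modulus is a prime between $N^{\varepsilon\eta_0}$ and $Q$, so (1) holds with $B=1$. Moreover $Q\ll N^{C\varepsilon}$. By Proposition 3 and (13), the number of $n\in\mathcal I$ with $P(n)\equiv f(\gamma_0)\pmod Y$ and $P(n)\notin f(\Gamma)$ is
$$\ll N^{1-\alpha/2+(C+1)\varepsilon}\ll N^{1-\alpha/3}.$$
This proves Theorem 2 with $\sigma_\nu=1/(6C)$. ∎

## References

[BJ] C. Bishop and P. Jones, *Hausdorff dimension and Kleinian groups*, Acta Math. 179 (1997).

[BGS] J. Bourgain, A. Gamburd and P. Sarnak, *Affine linear sieve, expanders, and sum-product*, Invent. Math. 179 (2010).

[BK] J. Bourgain and A. Kontorovich, *On representations of integers in thin subgroups of SL₂(ℤ)*, Geom. Funct. Anal. 20 (2010); arXiv:1001.4534.

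[BV] J. Bourgain and P. Varjú, *Expansion in SL_d(ℤ/qℤ), q arbitrary*, Invent. Math. 188 (2012).

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[KZ] A. Kontorovich and X. Zhang, *On length sets of subarithmetic hyperbolic manifolds*, arXiv:2201.10955.

[MV] H. Montgomery and R. Vaughan, *On the distribution of reduced residues*, Ann. of Math. 123 (1986).

[RS] J. Rickards and K. Stange, *Reciprocity obstructions in semigroup orbits in SL(2,ℤ)*, Duke Math. J. 174 (2025); arXiv:2401.01860.

[Se] J.-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.

[St] H. Stark, *Some effective cases of the Brauer–Siegel theorem*, Invent. Math. 23 (1974).

[TZ] J. Thorner and A. Zaman, *A unified and improved Chebotarev density theorem*, Algebra Number Theory 13 (2019).

[V] R. Vaughan, *On a problem of Erdős, Straus and Schinzel*, Mathematika 17 (1970).

[W] B. Weisfeiler, *Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups*, Ann. of Math. 120 (1984).

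[Z] X. Zhang, *On representation of integers from thin subgroups of SL(2,ℤ) with parabolics*, Int. Math. Res. Not. (2020); arXiv:1610.00770.
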